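\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{Backward wave instability in driven nonlinear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the stability problem for a band-pass lattice of $N\gg1$ nonlinear cells driven at one end with amplitude $B/\sqrt N$. The growth rate is determined rigorously, at order $1/N$, from the lattice equations themselves. A strictly discrete instability occurs exactly when the wave number lies in an explicit window beyond the zero of group velocity dispersion and $B$ exceeds an explicit threshold, in the limit of weak damping. Otherwise the damped driven state is asymptotically stable. This replaces the formal criterion of Leon and Manna, whose threshold is shown to come from their coarse grid. The results cover the electrical and sine-Gordon lattices.
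\end{abstract}
\maketitle

\paragraph*{Introduction.}

A wave train in a nonlinear dispersive medium can transfer its energy to a pair of side bands. When these lie close to the carrier, the process is the Benjamin-Feir instability \cite{BF}, described by the nonlinear Schr\"odinger equation (NLS).

Leon and Manna \cite{LM} asked what becomes of it in a lattice driven at one end, such as the electrical line of \cite{MBR}. They considered amplitudes $\epsilon B$ and distances of $N=\epsilon^{-2}$ cells, and kept the envelope discrete on a grid of step $N$. Their envelope equation predicts a strictly discrete instability, above a threshold in $B$, for all wave numbers beyond the zero $K_{cr}$ of group velocity dispersion. The derivation is formal.

For infinite or periodic lattices, modulational instability has been analyzed in \cite{KP,DDP}, resonant instabilities of standing waves in \cite{MJKA}, and the spectral validity of modulation theory in \cite{KR}. For driven lattices, radiating periodic solutions were constructed in \cite{DKV}, and a threshold for driving in the gap was found in \cite{GL}. Instabilities of waves scattered by a few nonlinear sites were computed in \cite{DKL}. Stability for all lengths was proved in \cite{GKLO} when no harmonic of the drive lies in the band, the in-band case being left open. We know of no earlier proof of a stability threshold for a long lattice driven inside its band.

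We obtain one here, in the scaling of \cite{LM}, with all harmonics and all perturbation frequencies included. The instability is confined to a window $K_1<K<K_2$, where $K_{cr}<K_1<K_2<\pi/2$. There the carrier decays into two waves that travel in opposite directions. Its threshold and growth rate are given in (\ref{Bstar}) and (\ref{rate}).

The mechanism is that of the backward wave oscillator, whose coupled wave equations and $\pi/2$ criterion are classical \cite{Kroll,Harris}. What we add is that a uniform lattice with a single drive contains such an oscillator, and the proof that nothing else grows at this order.

\paragraph*{Basic tools.}

For $n\ge1$ we consider
\begin{gather}
{\cal D}^2V_n+(LV)_n+\chi_n\,s(i{\cal D})f(V_n)=0,\label{model}\\
(LV)_n=\omega_0^2V_n-u_0^2(V_{n+1}-2V_n+V_{n-1}),\nonumber\\
V_0=2\epsilon B\cos\Omega t,\qquad {\cal D}=\partial_t+\mu\epsilon^2.\nonumber
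\end{gather}
Here $\chi_n=1$ for $1\le n\le N=\epsilon^{-2}$ and $\chi_n=0$ otherwise, so the linear cells act as a matched load. The constants $\omega_0,u_0,B>0$ and the damping $\mu\ge0$ are fixed. The function $f=f_2V^2+f_3V^3+\cdots$ is real analytic.

The choice $s(w)=1$ gives Klein-Gordon chains, with $f=\omega_0^2(\sin V-V)$ for sine-Gordon. The choice $s(w)=-w^2$ gives lines with nonlinear capacitors, with $f=A\ln(1+V/A)-V$ for the model of \cite{LM,MBR}.

Put
\begin{gather*}
\omega(k)^2=\omega_0^2+4u_0^2\sin^2(k/2),\qquad \omega_c=\omega(\pi),\\
D(k,w)=\omega(k)^2-w^2,\qquad R=s(w)/D(k,w).
\end{gather*}
The drive has $\Omega=\omega(K)$ with $0<K<\pi$, and $v=\omega'(K)$. A real pair $(k,w)$ with $D=0$ is called a \emph{free wave}. Wave numbers are taken modulo $2\pi$.

Since $\omega(k)$ is the length of the vector $(\omega_0,2u_0|\sin(k/2)|)$, we have $\omega(k+k')<\omega(k)+\omega(k')$. This gives a selection rule.

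(R) \emph{Three free waves never have zero total wave number and frequency. If four do, exactly two of their frequencies are positive.}

The remaining resonance of the carrier is
\begin{equation}\label{res}
\omega_1=\omega(K+q)=\Omega+\nu,\quad \omega_2=\omega(K-q)=\Omega-\nu,
\end{equation}
where we may take $0\le q\le\pi$. Write $c=\cos K$, $d=1-c$ and $r=\omega_0^2/u_0^2$. The difference and the sum of the squared equations are
\[
\Omega\nu=u_0^2\sin K\sin q,\qquad \nu^2=2u_0^2c\,(1-\cos q).
\]
Hence either $q=0$ or
\begin{equation}\label{q}
\cos^2\frac q2=\frac{\Omega^2\cos K}{u_0^2\sin^2K}=\frac{rc}{1-c^2}+\frac{2c}{1+c}.
\end{equation}
Conversely, (\ref{q}) gives $(\Omega\pm\nu)^2=\omega(K\pm q)^2$, and $\nu\ge\Omega$ would contradict (R). So there is one root $q\neq0$ when $K_{cr}<K\le\pi/2$ and none otherwise. Here $K_{cr}$ solves $d^2=rc$, which is $\omega''(K)=0$.

The velocities $v_{1,2}=\omega'(K\pm q)$ have opposite signs exactly when $|\cos q|<c$. By (\ref{q}) this means
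\begin{equation}\label{window}
d\,(1-4c-c^2)<2rc<d^3 .
\end{equation}
Both $d^3/c$ and $d(1-4c-c^2)/c$ decrease with $c>0$ while they are positive. Thus (\ref{window}) defines an interval $K_1<K<K_2$ inside $(K_{cr},\pi/2)$. In it $K<q<\pi-K$ and $v_1>0>v_2$.

We exclude finitely many wave numbers by assuming
\begin{equation}\label{H}
K\ne K_1,K_2,\quad \omega_c/\Omega\notin{\mathbb N},\quad \Omega\ne2\omega_0,\ \omega_c-\omega_0 .
\end{equation}
The nonlinearity will enter through
\begin{gather}
T(q,\nu)=3f_3-2f_2^2\,[R(2K,2\Omega)+2R(q,\nu)],\label{T}\\
\gamma=s(\Omega)\,T(0,0)/(2u_0^2\sin K).\nonumber
\end{gather}
These are finite by (R).

For ${\rm Im}\,w>0$, let $k=k(w)$ be the root of $D$ with ${\rm Im}\,k>0$, extended to real $w$ by continuity. On $\ell^2$, with the condition $V_0=0$, the operator $G(w)=(L-w^2)^{-1}$ has the kernel
\begin{equation}\label{G}
G_{nm}=\frac{e^{ik|n-m|}-e^{ik(n+m)}}{-2iu_0^2\sin k}.
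\end{equation}
Suppose $(L-w^2)U=-F$, where $F$ vanishes beyond $N$ and $U_n\propto e^{ikn}$ for $n\ge N$. Define forward and backward amplitudes by $U_n=\Phi^+_n+\Phi^-_n$ and $U_{n+1}=e^{ik}\Phi^+_n+e^{-ik}\Phi^-_n$. The problem is then equivalent to
\begin{equation}\label{rec}
\begin{gathered}
\Phi^\pm_n=e^{\pm ik}\Phi^\pm_{n-1}\pm F_n/(2iu_0^2\sin k),\\
\Phi^+_0+\Phi^-_0=U_0,\qquad \Phi^-_N=0 .
\end{gathered}
\end{equation}

Below, $C$ and $c_0$ are positive constants independent of $N$. We put $\beta_n=e^{-c_0n}+e^{-c_0|n-N|}$, $x=n/N$ and $\theta=Kn-\Omega t$.

\paragraph*{Multiscaling on the exact lattice.}

We first construct a periodic solution $U=\sum_jU_je^{-ijt\Omega}$ of (\ref{model}), outgoing beyond $N$. We work with absolutely summable Fourier series, uniformly in $1\le n\le N$. In this paragraph $w_j=j\Omega+i\mu\epsilon^2$.

If $|j|\Omega$ is outside the band, then $U_j=-s(w_j)G(w_j)\chi f(U)_j$. The kernel of $sG$ is bounded by $Ce^{-c_0|n-m|}$, uniformly in these $j$. The contraction principle therefore gives these harmonics as analytic functions, of second order, of the finitely many others.

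Each of the others obeys (\ref{rec}) with $F=s(w_j)\chi f(U)_j$. Label their amplitudes by $\alpha=(j,\pm)$, with $k_\alpha=\pm k(j\Omega)$. The quadratic part of $F_n$ involves only the site $n$. The cubic part involves other sites with exponentially decreasing weights.

Read (\ref{rec}) as a map from $n$ to $n-1$, and substitute $\Phi_n=Z_n+{\cal B}(Z_n,Z_n)$ with ${\cal B}$ bilinear. Removing a monomial $Z_{\alpha'}Z_{\alpha''}$ from equation $\alpha$ requires division by $1-e^{i(k_\alpha-k_{\alpha'}-k_{\alpha''})}$, which is nonzero by (R). So all quadratic terms can be removed. For $Z=O(\epsilon)$, what remains is the cubic part of $F(Z+{\cal B})$, up to $O(\epsilon^4)$.

Now set $Z_{\alpha,n}=\epsilon a_\alpha(n/N)e^{ik_\alpha n}$. The recursion becomes $a(n/N)-a((n-1)/N)=\epsilon^2h_n(a)$, with $h_n$ bounded and continuous in $a$. Let $a$ be bounded, with Lipschitz constant $M\le1/\epsilon$. Freezing $a$ in the nonlocal terms changes $h_n$ by $O(M\epsilon^2+\beta_n)$. Summation by parts disposes of the oscillating monomials. Thus
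\begin{equation}\label{aver}
\epsilon^2\sum_{m\le n}h_m(a)=\int_0^{x}{\cal N}(a)\,dx'+O(\epsilon),
\end{equation}
where ${\cal N}$ consists of the damping and the resonant cubic monomials. The boundary conditions are, up to $O(\epsilon)$,
\[
a_{j,-}(1)=0,\qquad a_{j,+}(0)+a_{j,-}(0)=B\delta_{|j|,1}.
\]

A pure carrier $\epsilon\eta e^{i\theta}+c.c.$ induces the second order field
\[
U^{(2)}=-f_2\big[R(2K,2\Omega)\eta^2e^{2i\theta}+R(0,0)|\eta|^2\big]+c.c.
\]
By (R) its cubic terms resonate only with the carrier. The averaged problem $a'={\cal N}(a)$ therefore has the solution $a^*$ whose only components are $a_{1,+}=\eta$ and its conjugate, with
\begin{equation}\label{eta}
\eta'=-(\mu/v)\eta-i\gamma|\eta|^2\eta,\qquad \eta(0)=B .
\end{equation}

This solution is nondegenerate. In the linearization at $a^*$, the terms in $|\eta|^2$ are diagonal. By (R), a term in $\eta^2$ can only couple $j=-1$ to $j=1$, and it then couples $a_\alpha$ to $\bar a_\alpha$. Each amplitude thus obeys its own real-linear equation. The backward ones are fixed by their data at $x=1$, and then the forward ones by their data at $x=0$.

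Write the averaged problem, in integral form and with its boundary conditions, as $\Psi(a)=0$. We have just shown that $\Psi'=\Psi'(a^*)$ is invertible on continuous functions. After linear interpolation of the sums in (\ref{aver}), the exact problem reads $\Psi(a)=e(a)$, with $e=O(\epsilon)$. Consider the map
\[
a\mapsto a^*+\Psi'^{-1}\big[e(a)-\Psi(a)+\Psi'(a-a^*)\big]
\]
on the compact convex set $\|a-a^*\|_\infty\le\epsilon^{2/3}$, ${\rm Lip}\,a\le M$. The bracket is $O(\epsilon)$, and its Lipschitz constant is bounded independently of $M$. For $M$ large and then $\epsilon$ small, Schauder's theorem gives a fixed point, with $a-a^*=O(\epsilon)$.

We have obtained an exact periodic solution. For $1\le n\le N$ it is
\begin{multline}\label{U}
U_n=\epsilon(\eta e^{i\theta}+c.c.)+\epsilon^2U^{(2)}\\
+\epsilon^2\sum_\alpha b_{\alpha,n}e^{i(k_\alpha n-j\Omega t)}+O(\epsilon^2\beta_n+\epsilon^3).
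\end{multline}
The sequences $b_\alpha=(a_\alpha-a^*_\alpha)/\epsilon$ are bounded and have increments $O(\epsilon)$.

\paragraph*{The linearized lattice.}

Put $V=U+e^{-\mu\epsilon^2t}y$ and linearize. Then
\[
\ddot y+Ly+s(i\partial_t)\,\chi f'(U)y=0,\qquad y_0=0 .
\]
This is a periodic system in $\ell^2\times\ell^2$; for $s=-w^2$ one uses the variable $(1+\chi f'(U))y$. Its generator differs from the free one by an operator of finite rank. Its monodromy is therefore a compact perturbation of a unitary operator, in the energy norm.

Let $\lambda_N$ be the growth exponent of the linearization in $V-U$. It follows that $\lambda_N+\mu\epsilon^2$ is the supremum of $0$ and of ${\rm Im}\,w$ over the Floquet solutions $y=\sum_jy_je^{-iw_jt}$. From now on $w_j=w+j\Omega$. These solutions obey
\begin{equation}\label{floq}
(L-w_j^2)y_j+s(w_j)(Py)_j=0,
\end{equation}
where $P$ is multiplication by $\chi f'(U)$. By (\ref{U}),
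\[
P=\chi\big[\epsilon P_1+\epsilon^2P_2+O(\epsilon^2\beta_n+\epsilon^3)\big],
\]
with $P_1=2f_2(\eta e^{i\theta}+c.c.)$ and
\begin{multline*}
P_2=3f_3(\eta e^{i\theta}+c.c.)^2+2f_2U^{(2)}\\
+2f_2\sum_\alpha b_\alpha e^{i(k_\alpha n-j\Omega t)} .
\end{multline*}

Since $\|sG\|\le C[1+({\rm Im}\,w)^{-2}]$ and $\|P\|=O(\epsilon)$, a solution requires ${\rm Im}\,w\to0$. As $w$ is defined modulo $\Omega$, it suffices to study sequences
\begin{equation}\label{seq}
N\to\infty,\quad w\to w^*\in{\mathbb R},\quad {\rm Im}\,w\ge\delta\epsilon^2,
\end{equation}
with $\delta>0$ fixed. Let $J$ be the finite set of $j$ for which $\omega_0\le|w_j^*|\le\omega_c$. Band edges are allowed.

Two kinds of operators occur. A \emph{grating} is an operator $\chi_na_ne^{ipn}m(\hat k)$ from a component $l$ to a component $j$. Its envelope $a$ is bounded with increments $O(\epsilon)$, and $m(\hat k)$ is the convolution with an analytic periodic symbol $m(k)$. An \emph{edge operator} has a kernel bounded by $C\beta_n\beta_m$.

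Convolution kernels decay exponentially, so only the sites near $0$ and $N$ see the cut-offs. Gratings therefore compose with each other, with convolutions and with $L$ by multiplying envelopes and symbols, the left symbol being shifted by the right wave number. The error is an edge operator plus a term of the size of the increments. The latter is $O(\epsilon^2)$ for envelopes built from $\eta$.

Call a grating between $l,j\in J$ \emph{matched} if $(k,w_l^*)$ and $(k+p,w_j^*)$ are both free for some $k$. Let ${\mathbb D}={\rm diag}(L-w_j^2)_{j\in J}$. An unmatched grating ${\cal A}$ can be written
\begin{equation}\label{hom}
{\cal A}={\mathbb D}X-X'{\mathbb D}+\text{edge}+O(\text{increments}).
\end{equation}
Indeed, put $D_1=D(k+p,w_j)$ and $D_2=D(k,w_l)$. Then $D_1^2+D_2^2$ stays away from zero, and we take the gratings $X,X'$ with symbols $mD_1/(D_1^2+D_2^2)$ and $-mD_2/(D_1^2+D_2^2)$. On a free wave, the symbol of $X$ is $m/D_1$.

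For $j\notin J$, the operator $H_j=s(w_j)G(w_j)$ is uniformly bounded. By (\ref{G}) it is the convolution $R(\hat k,w_j)$ plus an edge operator. Eliminating these components from (\ref{floq}) by a Neumann series leaves, on $J$,
\[
{\cal M}={\mathbb D}+\epsilon W_1+\epsilon^2(W_2+\text{edge})+O(\epsilon^3).
\]
Here $W_1=sP_1$, and $W_2$ is the grating part of $s(P_2-P_1HP_1)$.

By (R), $W_1$ is unmatched. Take $X,X'$ from (\ref{hom}) for $W_1$, and form $\hat{\cal M}=(1+\epsilon X'){\cal M}(1-\epsilon X)$. This gives
\begin{gather}
\hat{\cal M}={\mathbb D}+\epsilon E+\epsilon^2(W+\text{edge})+O(\epsilon^3),\label{Mhat}\\
W=W_2-W_1X-X'X'{\mathbb D},\nonumber
\end{gather}
where $E$ is an edge operator that couples only $j$ to $j\pm1$.

On free waves the last term of $W$ vanishes, and $-W_1X$ supplies the intermediate components that $H$ omits. So on free waves $W$ has the symbol of $s(P_2-P_1RP_1)$. Its diagonal part is $s(w)S(k,w)|\eta|^2$, with the real coefficient
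\begin{multline*}
S=6f_3-4f_2^2\big[R(0,0)+R(k+K,w+\Omega)\\
+R(k-K,w-\Omega)\big].
\end{multline*}
It couples the waves $(K+q,\omega_1)$ and $(q-K,-\omega_2)$ through $s(\omega_1)T\eta^2$ and $s(\omega_2)T\bar\eta^2$, where $T=T(q,\nu)$.

The Floquet problem is now $(1+{\cal K})Y=0$. The operator ${\cal K}={\mathbb D}^{-1}(\hat{\cal M}-{\mathbb D})$ has finite rank and is analytic in $w$.

To control the band edges, put $\tau_j=|\sin k(w_j)|$ and
\[
\tn{Y}=\sum_{j\in J}\big(\|Y_j\|_2+\epsilon^{-1}\tau_j^{1/2}\|Y_j\|_\infty\big).
\]
The imaginary part of $D=0$ gives $\tau_j\,{\rm Im}\,k\ge c_0\,{\rm Im}\,w$. Since $\tau_j\ge{\rm Im}\,k$, we also have $\tau_j\ge c_0\epsilon$. By (\ref{G}), the entries of $G(w_j)$ are $O(1/\tau_j)$. Its rows and columns have $\ell^2$ norm $O((\tau_j{\rm Im}\,w)^{-1/2})$, and $\|G\|\le C/{\rm Im}\,w$. Therefore
\begin{equation}\label{est}
\tn{\epsilon^2{\mathbb D}^{-1}F}\le C(\epsilon^2/{\rm Im}\,w)^{1/2}\|F\|_2 .
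\end{equation}

The same bounds show that $\epsilon{\mathbb D}^{-1}E$ has norm at most $C\epsilon\max(\tau_j\tau_{j+1})^{-1/2}$. By (\ref{H}), two consecutive $w_j^*$ are never both band edges, so this is $O(\epsilon^{1/2})$. Moreover $\|Y\|_\infty\le C\epsilon^{1/2}\tn Y$, which controls the other edge terms. In the norm $\tn{\cdot}$ we thus have
\begin{equation}\label{K}
{\cal K}=\epsilon^2{\mathbb D}^{-1}W+O(\epsilon^{1/2}).
\end{equation}

\paragraph*{The coupled wave limit.}

Suppose that along (\ref{seq}) there are vectors with
\begin{equation}\label{quasi}
\tn Y=1,\qquad \tn{(1+{\cal K})Y}\to0 .
\end{equation}
We identify their limit, passing freely to subsequences. By (\ref{est}) and (\ref{K}), ${\rm Im}\,w/\epsilon^2$ has a finite limit $\lambda\ge\delta$. Replacing $Y$ by $-\epsilon^2{\mathbb D}^{-1}WY$ changes it by $o(1)$ and ensures $\|{\mathbb D}Y\|_2=O(\epsilon^2)$.

Unmatched gratings can now be dropped from $W$, since (\ref{hom}) and (\ref{est}) give
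\begin{equation}\label{drop}
\epsilon^2{\mathbb D}^{-1}{\cal A}Y=\epsilon^2XY-\epsilon^2{\mathbb D}^{-1}X'{\mathbb D}Y+o(1)=o(1).
\end{equation}
By (R), this removes all terms in $b_\alpha$. It also removes all terms in $\eta^2$ and $\bar\eta^2$, except within pairs $(j,j-2)$ with $w_j^*>0>w_{j-2}^*$ that satisfy (\ref{res}) for $q$ or $-q$. Such pairs are disjoint. By (\ref{H}) their frequencies are interior to the band. We make the above replacement once more, with the retained terms only.

An unpaired component obeys $Y_j+\epsilon^2GW_{jj}Y_j=o(1)$. Its Fourier transform concentrates in $L^2$ at the zeros of $D(k,w_j^*)$, where the limiting symbol of $W_{jj}$ is real. So $W_{jj}$ may be replaced by its self-adjoint part $W^s$. The operator
\[
(1+\epsilon^2GW^s)^{-1}=1-\epsilon^2(L+\epsilon^2W^s-w_j^2)^{-1}W^s
\]
is bounded on $\ell^2$, because $|{\rm Im}\,w_j^2|\ge c_0\epsilon^2$. Hence $Y_j\to0$ in $\ell^2$, and then in $\tn\cdot$ by (\ref{est}).

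Some pair must therefore carry a nonvanishing part of the norm. By complex conjugation, which sends $w$ to $-\bar w$, we may suppose that it has $q\ge0$. Let $k_{1,2}\to K\pm q$ be the real wave numbers with $\omega(k_1)={\rm Re}\,w_j$ and $\omega(k_2)=-{\rm Re}\,w_{j-2}$. In the nonlinear cells, write the amplitudes of (\ref{rec}) as
\begin{align*}
Y_j&=\epsilon\,(a\,e^{ik_1n}+\tilde a\,e^{-ik_1n}),\\
Y_{j-2}&=\epsilon\,(b\,e^{-ik_2n}+\tilde b\,e^{ik_2n}).
\end{align*}
The source in (\ref{rec}) is $O(\epsilon^2)$ in $\ell^2$. So the linear interpolants of $a,\tilde a,b,\tilde b$ are bounded in $H^1(0,1)$ and converge uniformly. They do not all tend to zero, since otherwise $WY$, and with it $Y$, would vanish on this pair.

Let $\Delta=\lim N(k_1+k_2-2K)$, finite or infinite. We sum (\ref{rec}) and pass to the limit. Oscillating terms disappear by summation by parts. With $s_i=s(\omega_i)$ and $S_{1,2}=S(K\pm q,\omega_{1,2})$, the result is
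\begin{equation}\label{cw}
\begin{aligned}
v_1a'+\lambda a&=-\frac{is_1}{2\omega_1}\big(S_1|\eta|^2a+T\eta^2e^{-i\Delta x}b\big),\\
v_2b'+\lambda b&=\frac{is_2}{2\omega_2}\big(S_2|\eta|^2b+T\bar\eta^2e^{i\Delta x}a\big).
\end{aligned}
\end{equation}
The terms in $T$ are absent if $\Delta$ is infinite.

The mirror amplitudes $\tilde a,\tilde b$ obey homogeneous equations with velocities $-v_1,-v_2$. They are not coupled to $a,b$. They are coupled to each other only if $-k_1-k_2\to2K$, that is if $K=\pi/2$.

By (\ref{rec}), backward amplitudes vanish at $x=1$, and $a+\tilde a=b+\tilde b=0$ at $x=0$. Suppose that no forward amplitude is coupled to a backward one. Then the backward ones vanish identically, and hence so do the forward ones, which is a contradiction. This excludes the Benjamin-Feir pair $q=0$, every $K$ outside the window, and infinite $\Delta$.

In the window $\Delta=-(v_1^{-1}-v_2^{-1})\lim{\rm Im}\,z_N$, where $z_N=(w_j-\omega_1)/(i\epsilon^2)$. So $z_N$ has a finite limit $z$, with ${\rm Re}\,z=\lambda$. Multiplying $a$ and $b$ by $e^{-ix\,{\rm Im}\,z/v_1}$ and $e^{-ix\,{\rm Im}\,z/v_2}$ respectively, we reach
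\begin{equation}\label{eig}
\begin{gathered}
v_1a'+za=-\frac{is_1}{2\omega_1}\big(S_1|\eta|^2a+T\eta^2b\big),\\
v_2b'+zb=\frac{is_2}{2\omega_2}\big(S_2|\eta|^2b+T\bar\eta^2a\big),\\
a(0)=0,\qquad b(1)=0 .
\end{gathered}
\end{equation}
We have proved that \emph{(\ref{quasi}) is possible only in the window, and only if the rescaled exponent tends to an eigenvalue of (\ref{eig}), up to conjugation.}

Conversely, let $z_0$ be an eigenvalue with ${\rm Re}\,z_0>0$. The eigenvalues are the zeros of the entire function $b(1;z)$, normalized by $a(0)=0$ and $b(0)=1$. Multiplying (\ref{eig}) by $\bar a,\bar b$ and integrating bounds ${\rm Re}\,z$ from above. So this function is not identically zero, and the eigenvalues are isolated.

Take an arbitrarily small circle about $z_0$ that avoids the eigenvalues and their conjugates. For $w=\omega_1+i\epsilon^2z$ with $z$ on this circle, the statement just proved bounds $(1+{\cal K})^{-1}$ uniformly for large $N$. The norms $\tn\cdot$ are uniformly equivalent over the disc, because $\tau_j^2\ge c_0\epsilon^2$ varies there by $O(\epsilon^2)$. If the disc contained no Floquet exponent, the maximum principle would extend the bound to $z_0$.

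Now build $Y^0$ from the eigenfunction $(a,b)$, with $k_{1,2}=K\pm q$ and $\tilde a=0$. Let $\tilde b$ solve its scalar equation with $\tilde b(0)=-b(0)$, and continue both components as outgoing waves beyond $N$. The boundary conditions leave a defect $O(\epsilon^3)$ at the site $N$, and $\|{\mathbb D}Y^0\|_2=O(\epsilon^2)$.

The resonant terms of $({\mathbb D}+\epsilon^2W)Y^0$ cancel up to $o(\epsilon^2)$ in $\ell^2$. The unmatched gratings are handled by (\ref{drop}). The only other term is $\eta^2\tilde b\,e^{i(2K+k_2)n}$. Its wave number differs from $\pm k_1$, so summation by parts in (\ref{G}) makes it negligible. Thus $\tn{(1+{\cal K})Y^0}\to0$ at $z_0$, while $\tn{Y^0}\ge c_0$. The disc must therefore contain a Floquet exponent for all large $N$.

Let $\sigma=0$ outside the window. Inside it, let $\sigma$ be the supremum of $0$ and the real parts of the eigenvalues of (\ref{eig}). The two directions together give
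\begin{equation}\label{limit}
\lim_{N\to\infty}N\lambda_N=\sigma-\mu .
\end{equation}

\paragraph*{Backward wave instability.}

It remains to solve (\ref{eig}). Since $s_1s_2>0$, a constant rescaling of $a$ makes the two coupling coefficients equal, of modulus
\[
g(x)=\frac{|T|\sqrt{s_1s_2}\,|\eta|^2}{2\sqrt{\omega_1\omega_2v_1|v_2|}}=\frac\pi2\,\frac{|\eta(x)|^2}{B_*^2},
\]
where
\begin{equation}\label{Bstar}
B_*^2=\frac{\pi u_0^2\sqrt{\sin^2q-\sin^2K}}{|T(q,\nu)|\sqrt{s_1s_2}} .
\end{equation}
We set $B_*=\infty$ if $T=0$.

The terms in $S_i$ only rotate phases. For ${\rm Re}\,z>0$ the ratio $\rho=|a/b|$ therefore obeys $\rho'\le g(1+\rho^2)$, with $\rho(0)=0$. If $\int_0^1g<\pi/2$, then $\rho$ stays finite and $b(1)\neq0$, so there is no such eigenvalue. This is the $L^1$ criterion of \cite{KS}. As $|\eta|^2=B^2e^{-2\mu x/v}$, it applies whenever $\mu>0$ and $B\le B_*$.

For $\mu=0$ we have $\eta=Be^{-i\gamma B^2x}$, and $g$ is constant. Exponential factors reduce (\ref{eig}) to
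\[
a'=-\zeta a-igb,\qquad b'=\zeta b-iga,
\]
with $2\,{\rm Re}\,\zeta=(v_1^{-1}+|v_2|^{-1})\,{\rm Re}\,z$. Then $-a''-g^2a=-\zeta^2a$, with $a(0)=0$ and $a'(1)=-\zeta a(1)$.

For ${\rm Re}\,\zeta>0$, continuing $a$ as $a(1)e^{-\zeta(x-1)}$ gives a bound state of a square well on the half line. Hence $\zeta$ is real, and it exists exactly when $g>\pi/2$. The ground state $a=\sin\varphi x$, with $\pi/2<\varphi<\pi$, has the largest $\zeta$ and yields
\begin{equation}\label{rate}
\frac{B^2}{B_*^2}=\frac{2\varphi}{\pi\sin\varphi},\qquad
\sigma=\frac{2v_1|v_2|}{v_1+|v_2|}\,\varphi\,|\cot\varphi| .
\end{equation}
By Hurwitz's theorem this eigenvalue persists for small $\mu>0$, so that $\sigma>\mu$ there.

Finally, the period map of (\ref{model}) is smooth near $U$ in $\ell^2\times\ell^2$. A fixed point of a smooth map of a Banach space is exponentially stable if the derivative has spectral radius below one. It is unstable if that radius exceeds one \cite{Henry}. We have proved the following.

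\medskip\noindent{\bf Theorem.} \emph{Fix $B>0$, $\mu\ge0$ and $K$ satisfying (\ref{H}). For large $N$, the lattice (\ref{model}) has the periodic solution (\ref{U}), whose growth exponent obeys (\ref{limit}).}

\emph{(i) If $K$ is outside the window (\ref{window}), or if $B\le B_*$, then $\sigma=0$. For every $\mu>0$, the solution is then exponentially asymptotically stable when $N$ is large.}

\emph{(ii) If $K$ is in the window and $B>B_*$, then $\sigma$ is given by (\ref{rate}) at $\mu=0$. For every sufficiently small $\mu\ge0$, the solution is nonlinearly unstable when $N$ is large.}
\medskip

\paragraph*{Application.}

For the electrical lattice, $f_2=-1/(2A)$, $f_3=1/(3A^2)$ and $\sqrt{s_1s_2}=\omega_1\omega_2$. Equations (\ref{T}) and (\ref{q}) give
\begin{align*}
A^2T&=\frac{\omega(q)^2}{\omega(q)^2-\nu^2}-\frac{2\Omega^2}{4\Omega^2-\omega(2K)^2}\\
&=\frac{r\,[4d^2(1+cd)+r(1-4c-9c^2)]}{d\,(3r+4d^2)\,[4d^2+r(1-3c)]}.
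\end{align*}
The denominator is positive, since its last factor equals $(1+c)[r+4d\sin^2(q/2)]$. The bracket in the numerator is affine in $r$. It is positive at $r=0$ and equals $d^2(1+c)^3/(2c)$ at $r=d^3/(2c)$. Hence $T>0$, and \emph{the threshold is finite throughout the window for every $\omega_0>0$}. The factor $r$ makes $T$ vanish in the Toda limit, as integrability suggests.

Take the values quoted in \cite{LM}, namely $\omega_0=2.13$ and $u_0=1.77$ in units of $10^6\,{\rm s}^{-1}$, and $A=3.9$ V. The formulas give
\[
K_{cr}=1.245,\qquad K_1=1.384,\qquad K_2=1.437 .
\]
The window corresponds to drives between $494$ and $502$ kHz. At $K=1.415$, where $q=\pi/2$, one finds $A^2T=0.227$ and $B_*=3.4$ V. Above a peak input of $6.8\ {\rm V}/\sqrt N$, a long line with weak losses should then generate new frequencies near $656$ and $342$ kHz, with no modulation applied.

For this lattice our $\gamma$ contains the factor $\omega(2K)^2-2\Omega^2$ where \cite{LM} prints $\omega(2K)^2$. As a check, for $u_0\to0$ ours reproduces the relative frequency shift $-a^2/24$ of the oscillator $\ddot u+e^u-1=0$ at amplitude $a$. The window and the threshold do not involve $\gamma$.

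\paragraph*{Predictions.}

For the sine-Gordon chain $T=-\omega_0^2/2$, so that
\[
B_*^2=2\pi\,(u_0/\omega_0)^2\sqrt{\sin^2q-\sin^2K}.
\]
The window widens as $\omega_0/u_0$ decreases. It tends to $0<K<\arccos(\sqrt5-2)\simeq1.33$.

The method also gives the fate of an imposed modulation. Let $\mu>0$ and add to $V_0$ an infinitesimal signal $e^{-i(\Omega+\epsilon\xi)t}$, so that $w=\Omega+\epsilon\xi+i\mu\epsilon^2$. Only the pair $q=0$, with its mirror image, is resonant at $w^*=\Omega$, and therefore $(1+{\cal K})^{-1}$ is uniformly bounded. The signal merely changes the condition at $n=0$ in (\ref{rec}).

The same passage to the limit yields (\ref{cw}), with $a(0)=1$, $b(0)=0$, $\lambda=\mu$ and $S_i=2T(0,0)$. The mismatch is $\Delta=2Q\xi^2$, where $2Q=d^2K/d\Omega^2$. This is the linearization of the \emph{continuous} NLS. As $\mu\to0$ its spatial exponents are
\[
\pm\big[Q\xi^2(2\gamma B^2-Q\xi^2)\big]^{1/2}.
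\]
So if $Q\gamma>0$, slow modulations are amplified along the line at every amplitude. This amplification has no threshold, and it causes no growth in time at order $1/N$.

\paragraph*{Conclusion.}

The threshold of \cite{LM} arises when $\eta'$ is replaced by a centered difference of unit step in $x$. The envelope turns by the angle $\gamma B^2$ over such a step, so the replacement is accurate only for small $\gamma B^2$. In the lattice itself, (\ref{U}) and (\ref{eta}) show that the undamped carrier propagates with constant leading amplitude for every $B$. Nothing happens at $|\gamma|B^2=1$.

A threshold instability beyond $K_{cr}$ does exist in the same scaling, but it is the one given by (\ref{window}), (\ref{Bstar}) and (\ref{rate}). It is strictly discrete. The continuum law $\omega^2=\omega_0^2+u_0^2k^2$ is strictly convex and leaves only $q=0$ in (\ref{res}). An envelope equation centered on the carrier also misses it, because $q>K$.

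The theorem is asymptotic and gives no explicit bound on the required $N$. It does not cover $\omega_0=0$ or the wave numbers excluded in (\ref{H}). For $\mu=0$ it does not rule out growth at rates $o(1/N)$, which any fixed $\mu>0$ suppresses.

\end{document}
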